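\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\upharpoonright}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ls}{\mathsf{s}}
\newcommand{\lm}{\mathsf{m}}
\newcommand{\lf}{\mathsf{f}}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Con}{Con}

\title[Big Ramsey degrees are not computable]{Big Ramsey degrees of finitely constrained homogeneous structures are not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

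\begin{document}

\begin{abstract}
For a finite set $\cF$ of finite irreducible relational structures, let $\bK(\cF)$ denote the countable universal homogeneous $\cF$-free structure. The Henson graphs are the basic examples. Their big Ramsey degrees can be computed, and the corresponding partition theorems are provable in $\ACA'$. We prove that nothing of this kind holds once ternary relations are allowed. From a Turing machine $e$ we compute a set $\cF_e$ of structures with at most four vertices, in a language of arity three, such that the big Ramsey degree of a vertex in $\bK(\cF_e)$ is $1$ if $e$ does not halt and is infinite if $e$ halts. Hence indivisibility of $\bK(\cF)$ is undecidable, and so is finiteness of a given big Ramsey degree. Over $\ACA$, every $\Pi^0_1$ sentence is equivalent to the indivisibility of some $\bK(\cF)$. In particular, if $\mathsf{ZFC}$ is consistent, then some $\bK(\cF)$ is indivisible but $\mathsf{ZFC}$ does not prove it.
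\end{abstract}

\maketitle

\section{Introduction}

Fix a finite relational language and a finite set $\cF$ of finite structures that are \emph{irreducible}, meaning that any two vertices occur together in a tuple of some relation. There is a unique countable homogeneous structure $\bK(\cF)$ whose finite substructures are exactly the finite structures embedding no member of $\cF$. We call $\bK(\cF)$ \emph{finitely constrained}. For example, forbidding the $(n+1)$-clique among graphs gives the Henson graph $\mathbb{H}_{n+1}$. The \emph{big Ramsey degree} of a finite substructure $G$ is the least $k$ such that every finite coloring of the copies of $G$ takes at most $k$ values on some copy of $\bK(\cF)$. It is $\infty$ if there is no such $k$.

Our languages have no unary symbols, and relations hold only of tuples with distinct entries. So there is just one structure with a single vertex. Its big Ramsey degree is $1$ exactly when $\bK(\cF)$ is \emph{indivisible}, that is, when every $2$-coloring of the vertices is constant on a copy of $\bK(\cF)$.

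For binary relations the theory is well understood. The Henson graphs are indivisible \cite{KR,ES89}, and Sauer \cite{Sauer03} determined the degree of a vertex in every binary $\bK(\cF)$. All big Ramsey degrees are finite in the Henson graphs \cite{Dob}, and more generally in every binary $\bK(\cF)$ \cite{Zucker}. They are obtained by counting finite objects called diaries \cite{Balko7}. Cholak, Dobrinen, and Towsner \cite{CDT} recently showed that the partition theorems for Henson graphs have arithmetical solutions, with a number of jumps that can be computed from $G$ and $n$. Together with \cite{CDM}, this places the finiteness of these degrees at the level of $\ACA'$. They also point out that their method adapts to the structures of \cite{Zucker}. Related results of Liu and Patey appear in \cite{LP}.

One would like the same two things in higher arity: a way to determine the degrees from $\cF$, and an axiom system that proves the resulting partition theorems. A description of the degrees is asked for in \cite[Problem 6.3.3]{Balko7}; see also \cite[Problem 6.1]{ICM}. In this paper, we show that there is no algorithm for the first task and no consistent computably axiomatized extension of $\ACA$ that suffices for the second. This is so already for colorings of vertices, ternary relations, and constraints with four vertices.

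The closest earlier result is due to Hu \cite{Hu}, who found one finitely constrained structure of arity three in which a vertex has infinite degree. Hu arranges that inclusions between ages of one-point types reproduce the homomorphism order of directed graphs, and then applies an argument of Sauer \cite{Sauer03} which turns an antichain of ages into an unavoidable coloring. We owe to \cite{Hu} the idea that ternary constraints let a type impose a homomorphism problem on its realizations, and our lower bound is again Sauer's argument.

Undecidability requires two further things. The first is a grid on which to run a machine. A free amalgamation class cannot force paths to close up into squares, so we obtain the grid as the product of two directed graphs. One is read off from a type, and the other from a set of its realizations. The second is a positive partition theorem when the machine does not halt, and for this every type must be controlled, including those that do not look like paths. We arrange that in this case a product can be tiled exactly when one of its factors is trivial. This is an analogue of multiplicativity of graphs, familiar from work on Hedetniemi's conjecture \cite{ES85}. Only two ages of one-point types then remain, as in $\mathbb{H}_3$, and we adapt the dichotomy of Komj\'ath and R\"odl \cite{KR} to ternary relations.

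Section 2 presents the tiling systems and the structures built from them. Section 3 determines the degree of a vertex in these structures, which gives the following.

\begin{theorem}\label{thm.main}
There is an algorithm which, given a Turing machine $e$, outputs a finite language of arity three and a finite set $\cF_e$ of irreducible structures, each with at most four vertices, with these properties.
\begin{enumerate}
\item If $e$ does not halt on the empty input, then $\bK(\cF_e)$ is indivisible.
\item If $e$ halts on the empty input, then the big Ramsey degree of a vertex in $\bK(\cF_e)$ is infinite.
\end{enumerate}
Both implications are provable in $\ACA$.
\end{theorem}

So no algorithm can tell degree $1$ from degree $\infty$. It also follows that each $\Pi^0_1$ sentence, for instance $\Con(\mathsf{ZFC})$, is equivalent over $\ACA$ to the indivisibility of a finitely constrained structure.

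\section{Tilings and the Structures $\bK(\cF_e)$}

We first fix terminology. A \emph{tuple of} a structure is a tuple belonging to one of its relations, and an \emph{$R$-tuple} is one belonging to $R$. A structure, finite or infinite, is \emph{$\cF$-free} if no member of $\cF$ is isomorphic to an induced substructure of it. Given a finite $\cF$-free structure $F$, a \emph{type over $F$} is an $\cF$-free extension $p$ of $F$ by one new vertex. A vertex $x\notin F$ of a larger structure \emph{realizes} $p$ if the structure induced on $F\cup\{x\}$ is $p$, with $x$ in the role of the new vertex. For $F'\sse F$, the restriction of $p$ to $F'$ is written $p\re F'$.

The finite $\cF$-free structures have free amalgamation, and $\bK(\cF)$ is their Fra\"iss\'e limit. It is characterized by the \emph{extension property}: every type over a finite substructure is realized. The usual construction gives a computable copy of $\bK(\cF)$ with domain $\om$, and we always use that copy. For $\ACA$, see \cite{Simpson}.

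\begin{definition}[Crossings]
A \emph{labeled digraph} is a set with three binary relations, whose members are called $\ls$-arcs, $\lm$-arcs, and $\lf$-arcs (for start, middle, and finish). For $n\ge 3$, let $P_n$ be the directed path on $n$ vertices whose first arc has label $\ls$, whose last arc has label $\lf$, and whose other arcs have label $\lm$. A \emph{crossing} of a labeled digraph $\Gamma$ is a label-preserving homomorphism from some $P_n$ to $\Gamma$.
\end{definition}

\begin{definition}[Tilings]
A \emph{tiling system} consists of a finite set $T$ of tiles and relations $\Ver_a,\Hor_a\sse T^2$ for $a\in\{\ls,\lm,\lf\}$. Given labeled digraphs $\Gamma$ and $\Delta$, a \emph{tiling of $\Gamma\times\Delta$} is a map $\tau:\Gamma\times\Delta\to T$ such that
\begin{enumerate}
\item $(\tau(g,d),\tau(g',d))\in\Ver_a$ for every $a$-arc $(g,g')$ of $\Gamma$ and every $d\in\Delta$;
\item $(\tau(g,d),\tau(g,d'))\in\Hor_a$ for every $a$-arc $(d,d')$ of $\Delta$ and every $g\in\Gamma$.
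\end{enumerate}
\end{definition}

We think of the vertices of $\Gamma$ as rows and those of $\Delta$ as columns. The simulation of a machine by tilings of rectangles in the next lemma is standard; see \cite{GR}. The additional feature is (T1).

\begin{lemma}[$\ACA$]\label{lem.tiles}
From a Turing machine $e$ one can compute a tiling system $\cT_e$ such that:
\begin{enumerate}
\item[(T1)] If $\Gamma$ or $\Delta$ has no crossing, then $\Gamma\times\Delta$ has a tiling.
\item[(T2)] If $P_n\times P_\ell$ has a tiling, then $n=\ell$ and $e$ halts.
\item[(T3)] If $e$ halts, then $P_n\times P_n$ has a tiling for all sufficiently large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $e$ has one tape, infinite to the right, starts on the first cell of the blank tape, never moves off the left end, and repeats its configuration after halting. A configuration confined to $\ell$ cells is a word of length $\ell$. Its letters are tape symbols, except for one \emph{head}, which is a pair consisting of a state and a tape symbol. We put a new letter $\#$ at each end of the word. The next content of a cell is a function $\delta(\alpha,\beta,\gamma)$ of its content $\beta$ and its two neighbors. A \emph{window} is a triple $(\alpha,\beta,\gamma)$ of letters such that $\beta$ is neither $\#$ nor a head about to move onto an adjacent $\#$.

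A \emph{machine tile} is a pair $(w,X)$ with $w$ a window and $X\in\{L,D,U\}$. Put $((w,X),(w',X'))$
\begin{itemize}
\item in $\Hor_\lm$ if the last two letters of $w$ are the first two letters of $w'$, and $XX'$ is one of $LL,LD,DU,UU$;
\item in $\Ver_\lm$ if the middle letter of $w'$ is $\delta(w)$, and $XX'$ is one of $UU,UD,DL,LL$.
\end{itemize}
Let $h$ be the initial head and $b$ the blank symbol. Call a machine tile $(w,X)$
\begin{itemize}
\item \emph{left} if $w$ begins with $\#$ and $X\ne U$;
\item \emph{right} if $w$ ends with $\#$ and $X\ne L$;
\item \emph{top} if $w$ consists of three consecutive letters of $\#hbbb\#$ and $X\ne L$;
\item \emph{bottom} if the middle letter of $w$ is not a head in a non-halting state, and $X\ne U$.
\end{itemize}
Let $\Hor_\ls$ consist of the pairs in $\Hor_\lm$ whose first tile is left, and $\Hor_\lf$ of those whose second tile is right. Define $\Ver_\ls$ and $\Ver_\lf$ from $\Ver_\lm$ in the same way, using top and bottom.

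Consider a tiling of $P_n\times P_\ell$ by machine tiles. The windows in each row spell a word between two copies of $\#$. The first row spells the initial configuration, each later row spells the successor of the one before, and the last row has a halting state. So $e$ halts. Each row and each column contains the letter $D$ exactly once, so $n=\ell$. Conversely, suppose that $e$ halts and $n$ is large. Then the first $n$ configurations on $n$ cells give a tiling of $P_n\times P_n$, where we use $D$ on the diagonal, $L$ below it, and $U$ above it. This proves (T3).

To obtain (T1) we add four tiles $r_0,r_1,c_0,c_1$. Let
\[
E_\ls=\{(0,1),(1,1)\},\quad E_\lm=\{(0,0),(0,1),(1,1)\},\quad E_\lf=\{(0,0),(0,1)\}.
\]
Call a map $\rho$ from a labeled digraph to $\{0,1\}$ a \emph{certificate} if $(\rho(g),\rho(g'))\in E_a$ for every $a$-arc $(g,g')$. No $P_n$ has a certificate: the second vertex would get the value $1$, this value would pass along the $\lm$-arcs, and the tail of the $\lf$-arc must get $0$. On the other hand, a digraph with no crossing has a certificate. Namely, let $\rho(g)=1$ iff $g$ is the last vertex of a walk made of one $\ls$-arc followed by zero or more $\lm$-arcs.

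For each label $a$ and each $(i,j)\in E_a$, add $(r_i,r_j)$ to $\Ver_a$ and $(c_i,c_j)$ to $\Hor_a$. For each $a$ and $i$, also add $(r_i,r_i)$ to $\Hor_a$ and $(c_i,c_i)$ to $\Ver_a$. A certificate $\rho$ for $\Gamma$ now gives the tiling $(g,d)\mapsto r_{\rho(g)}$, and a certificate $\rho$ for $\Delta$ gives the tiling $(g,d)\mapsto c_{\rho(d)}$. This proves (T1).

No permitted pair mixes machine tiles, $r$-tiles, and $c$-tiles. As the grid is connected, a tiling of $P_n\times P_\ell$ uses only one of the three kinds. With $r$-tiles or $c$-tiles it would give a certificate for $P_n$ or $P_\ell$. So it uses machine tiles, and (T2) follows.
\end{proof}

From now on, tilings are with respect to $\cT_e$, and $T$ is its set of tiles.

\begin{definition}[The constraints]\label{defn.class}
The language has one binary symbol $C$, ternary symbols $V_a$ and $H_a$ for $a\in\{\ls,\lm,\lf\}$, and ternary symbols $Q_t$ for $t\in T$. Consider the following universal axioms, for all labels $a$ and tiles $t,t'$.
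\begin{enumerate}
\item[(A1)] If $Q_t(u,x,y)$ and $Q_{t'}(u,x,y)$, then $t=t'$.
\item[(A2)] If $V_a(u,u',x)$, $V_a(u,u',y)$, and $C(x,y)$, then there is $(t_0,t_1)\in\Ver_a$ such that $Q_{t_0}(u,x,y)$ and $Q_{t_1}(u',x,y)$.
\item[(A3)] If $H_a(x,y,z)$, $C(x,y)$, $C(y,z)$, $Q_t(u,x,y)$, and $Q_{t'}(u,y,z)$, then $(t,t')\in\Hor_a$.
\end{enumerate}
Let $\cF_e$ consist of the structures on three vertices that violate (A1) and the structures on four vertices that violate (A2) or (A3).
\end{definition}

In each axiom, any two of the variables occur together in a hypothesis. Thus the variables denote distinct vertices, every member of $\cF_e$ is irreducible, and a structure is $\cF_e$-free iff it satisfies (A1)--(A3). The finite set $\cF_e$ can be computed from $e$. We write $\bK$ for $\bK(\cF_e)$, and we call a tuple of any $Q_t$ a \emph{$Q$-tuple}. We read $Q_t(u,x,y)$ as saying that the tile $t$ lies in row $u$ and column $(x,y)$. The next definition makes the rows and columns explicit.

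\begin{definition}[Rows and columns]
Let $p$ be a type over $F$ with new vertex $y$. Then $\Gamma(p)$ is the labeled digraph on $F$ in which $(u,u')$ is an $a$-arc iff $V_a(u,u',y)$ holds in $p$. We say that $p$ is \emph{wide} if $\Gamma(p)$ has no crossing.

Let $Y$ be a set of vertices in an $\cF_e$-free structure. Then $\Delta(Y)$ is the labeled digraph whose vertices are the pairs $(x,y)\in Y^2$ with $C(x,y)$. It has an $a$-arc from the vertex $(x,y)$ to the vertex $(y,z)$ whenever $H_a(x,y,z)$ holds, and it has no other arcs.
\end{definition}

In a binary language, knowing the types of two vertices over $F$ determines all their relations to $F$. Here it leaves open the triples made of both vertices and one vertex of $F$. Axiom (A2) forces some of these triples to carry tiles. We will need to enlarge $F$ without disturbing the tiles already chosen, and for this we use types of a special form.

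\begin{definition}[Separated types]
Let $F$ and $G$ be disjoint, and let $q$ be a type over $F\cup G$ with new vertex $y$. We say that $q$ is \emph{separated over $(F,G)$} if every tuple of $q$ that contains $y$, a vertex of $F$, and a vertex of $G$ is a $Q$-tuple whose first entry lies in $F$.
\end{definition}

Every type over $G$ is separated over $(\emptyset,G)$.

\section{The big Ramsey degree of a vertex in $\bK(\cF_e)$}

In this section we prove the following effective form of Theorem \ref{thm.main}.

\begin{theorem}[$\ACA$]\label{thm.general}
Let $\bK=\bK(\cF_e)$.
\begin{enumerate}
\item Suppose $e$ does not halt. Then for every $2$-coloring $\chi$ of the vertices of $\bK$ there is an embedding of $\bK$ into itself, computable from $\chi'$, on whose range $\chi$ is constant.
\item Suppose $e$ halts. Then for every $k\ge 1$ there is a computable coloring of the vertices of $\bK$ with $k$ colors that takes all $k$ values on every copy of $\bK$.
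\end{enumerate}
\end{theorem}

Both parts rest on two lemmas. The first extracts a tiling from a set of realizations of a type, and the second builds realizations from a tiling.

\begin{lemma}[$\ACA$]\label{lem.read}
Let $Y$ be a set of realizations of a type $p$ in an $\cF_e$-free structure. If there are crossings $P_n\to\Gamma(p)$ and $P_\ell\to\Delta(Y)$, then $P_n\times P_\ell$ has a tiling.
\end{lemma}

\begin{proof}
Let $u$ lie on the first crossing and $(x,y)$ on the second. Then $u$ is an endpoint of an arc of $\Gamma(p)$, both $x$ and $y$ realize $p$, and $C(x,y)$ holds. By (A2) and (A1), there is exactly one $t$ with $Q_t(u,x,y)$. Pulling these tiles back along the two crossings gives a map $P_n\times P_\ell\to T$. It satisfies the vertical conditions by (A2) and the horizontal conditions by (A3).
\end{proof}

\begin{lemma}[$\ACA$]\label{lem.write}
Let $q$ be separated over $(F,G)$. Let $D$ be an $\cF_e$-free extension of $F$ with vertex set $F\cup Z$, where $Z$ is disjoint from $F\cup G$. Let $Y\sse Z$ be a nonempty set of realizations of $q\re F$, and let $\tau$ be a tiling of $\Gamma(q\re G)\times\Delta(Y)$. Let $W$ be the structure on $F\cup G\cup Z$ having just the following tuples:
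\begin{itemize}
\item the tuples of $D$;
\item for each $y\in Y$, the tuples of $q$, with $y$ in place of the new vertex;
\item for each $g\in G$ and $(x,y)\in\Delta(Y)$, the $Q_{\tau(g,(x,y))}$-tuple $(g,x,y)$.
\end{itemize}
Then $W$ is $\cF_e$-free, it induces $D$ on $F\cup Z$, and every $y\in Y$ realizes $q$ in $W$.
\end{lemma}

\begin{proof}
The last two assertions hold because $D$ and $q$ agree on $F\cup\{y\}$ for each $y\in Y$. Note that no tuple of $W$ meets both $G$ and $Z\setminus Y$. Since $q$ is separated, a tuple that meets both $G$ and $Y$ is of one of three kinds:
\begin{enumerate}
\item[(i)] it has exactly one entry in $Y$, and all other entries in $G$;
\item[(ii)] it is a $Q$-tuple with first entry in $F$, one entry in $G$, and one entry in $Y$;
\item[(iii)] it is a $Q$-tuple with first entry in $G$ and the other two entries in $Y$.
\end{enumerate}

Let $S$ be a set of vertices satisfying the hypotheses of one of the axioms. If $S$ misses $G$, then the conclusion holds because $D$ is $\cF_e$-free. So suppose that $S$ meets $G$. Any two vertices of $S$ lie in a common tuple, so $S\sse F\cup G\cup Y$. If $S$ has at most one vertex in $Y$, then it lies in a copy of $q$, and again the conclusion holds. It remains to treat the case where $S$ has a vertex in $G$ and at least two vertices in $Y$.

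For (A1), the triple in question is of kind (iii), so its tile is the one given by $\tau$.

For (A2), we have $S=\{u,u',x,y\}$ with $V_a(u,u',x)$, $V_a(u,u',y)$, and $C(x,y)$. First suppose that neither $u$ nor $u'$ is in $G$. Then one of $x,y$ is in $G$, and hence one of $u,u'$ is in $Y$. So one of the two $V_a$-tuples meets both $G$ and $Y$. It must be of kind (i), which puts one of $u,u'$ in $G$, a contradiction. Thus one of $u,u'$ is in $G$, and both $V_a$-tuples meet $G$. Neither of them can contain two vertices of $Y$, so $x,y\in Y$. Both tuples are then of kind (i), so $u,u'\in G$. Now $(u,u')$ is an $a$-arc of $\Gamma(q\re G)$ and $(x,y)\in\Delta(Y)$, so $\tau$ supplies the required tiles.

For (A3), we have $S=\{u,x,y,z\}$ with $H_a(x,y,z)$, and $(u,x,y)$ and $(u,y,z)$ are $Q$-tuples. First suppose that $\{x,y,z\}$ meets $G$. This set also meets $Y$, so the $H_a$-tuple is of kind (i), and therefore $u\in Y$. One of the two $Q$-tuples then contains $u$, a second vertex of $Y$, and a vertex of $G$. Its first entry is in $Y$, so it is of none of the three kinds, a contradiction. Thus $u\in G$, and $x,y,z\in F\cup Y$. If one of $x,y,z$ were in $F$, then one of the pairs $(x,y)$, $(y,z)$ would have one entry in $F$ and one in $Y$. The corresponding $Q$-tuple has first entry in $G$, so it too would be of none of the three kinds. Hence $x,y,z\in Y$, and there is an $a$-arc from $(x,y)$ to $(y,z)$ in $\Delta(Y)$. Both tiles are given by $\tau$, so they form a pair in $\Hor_a$.
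\end{proof}

We take part (2) of Theorem \ref{thm.general} first, since it needs Lemma \ref{lem.write} only for $F=\emptyset$. The coloring is Sauer's \cite{Sauer03}, as in \cite{Hu}. We also use a theorem of Erd\H{o}s and Hajnal \cite{EH}: for all $s\ge 2$ and $r$, there is a finite $s$-uniform hypergraph with no cycles of length $2$ or $3$ such that every partition of its vertices into $r$ parts has a part containing a hyperedge. This theorem is proved by finite counting, which can be done in $\ACA$.

\begin{lemma}[$\ACA$]\label{lem.halts}
Part (2) of Theorem \ref{thm.general} holds.
\end{lemma}

\begin{proof}
By (T3), there is a set $I$ of $k$ integers, each at least $3$, such that $P_n\times P_n$ has a tiling for all $n\in I$.

Fix $n\in I$. Let $G_n$ be the vertex set of $P_n$, viewed as a structure with no tuples. Let $p_n$ be the type over $G_n$ with $\Gamma(p_n)=P_n$ and no tuples other than the corresponding $V_a$-tuples. Let $A_n$ be the structure on $x_0,\dots,x_n$ with $C(x_{i-1},x_i)$ for $1\le i\le n$, and with $H_a(x_{i-1},x_i,x_{i+1})$ for $1\le i<n$, where $a$ is the label of the $i$-th arc of $P_n$. Neither $p_n$ nor $A_n$ satisfies the hypotheses of any axiom, so both are $\cF_e$-free. Also $\Delta(A_n)$ is isomorphic to $P_n$.

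By Lemma \ref{lem.write} with $F=\emptyset$, there is an $\cF_e$-free structure $B_n$ on $G_n\cup A_n$ in which every vertex of $A_n$ realizes $p_n$. By Lemma \ref{lem.read} and (T2), no set of realizations of $p_n$ contains a copy of $A_\ell$ with $\ell\in I\setminus\{n\}$.

We claim that for every $r$ there is a finite $\cF_e$-free structure on a set $G_n\cup X$ such that every vertex of $X$ realizes $p_n$, and every partition of $X$ into $r$ parts has a part containing a copy of $A_n$. Let $X$ be the vertex set of an Erd\H{o}s--Hajnal hypergraph for $s=n+1$ and $r$, with no isolated vertices. For each hyperedge $h$, put on $G_n\cup h$ a copy of $B_n$ over $G_n$, and add no other tuples. Two hyperedges share at most one vertex, so these copies are compatible and induced. As there are no cycles of length $2$ or $3$, a subset of $X$ in which every pair lies in a hyperedge is contained in one hyperedge. Hence every irreducible substructure lies in one copy of $B_n$. So the structure is $\cF_e$-free, and the claim is proved.

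We now define the coloring. For $j\le x<\om$, let $R_j(x)$ be the set of $n\in I$ such that $A_n$ embeds into the set of realizations in $\bK$ of the type of $x$ over $\{0,\dots,j-1\}$. Then
\[
I=R_0(x)\supseteq R_1(x)\supseteq\dots\supseteq R_x(x).
\]
Let $\chi(x)$ be the least element of the last nonempty set in this list. By the extension property, $n\in R_j(x)$ iff there is an $\cF_e$-free structure on the disjoint union of $\{0,\dots,j-1\}$ and $A_n$ in which every vertex of $A_n$ has the given type. This is a finite condition, so $\chi$ is computable.

Let $\bK'$ be a copy of $\bK$ in $\bK$, and let $n\in I$. Identify $G_n$ with a copy of it in $\bK'$, and take $j>\max G_n$. Partition $\bK$ into the singletons $\{0\},\dots,\{j-1\}$ and the sets of realizations of the types over $\{0,\dots,j-1\}$. Let $r$ be the number of parts. Embed the structure from the claim into $\bK'$ over $G_n$. Some part then contains a copy of $A_n$ that lies in $\bK'$ and consists of realizations of $p_n$. This part is not a singleton, so it is the set of realizations of a type extending $p_n$. If $x$ belongs to this copy of $A_n$, then $x\ge j$ and $R_j(x)=\{n\}$. Therefore $\chi(x)=n$.
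\end{proof}

\subsection{Proof of Theorem \ref{thm.general}}

It remains to prove part (1), so assume that $e$ does not halt. By Lemma \ref{lem.read} and (T2), we have the following.
\begin{enumerate}
\item[$(*)$] If $Y$ is a set of realizations of a type that is not wide, then $\Delta(Y)$ has no crossing.
\end{enumerate}
This is the only use of the assumption on $e$.

Let $\chi$ color the vertices of $\bK$ red and blue. Call a type over a finite subset of $\bK$ \emph{blue} if all its realizations in $\bK$ are blue. Every extension of a blue type is blue. Given a type $p$ over a finite $F\sse\bK$, a \emph{separated extension} of $p$ is a type over $F\cup G$, for some finite $G\sse\bK\setminus F$, that extends $p$ and is separated over $(F,G)$. Let $\bK^*$ be a disjoint computable copy of $\bK$, with vertices $v_0,v_1,\dots$. There are two cases.

\medskip

\underline{Case 1}. \emph{Some wide type $p$ over a finite $F\sse\bK$ has no blue separated extension.}

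By (T1), $\Gamma(p)\times\Delta(\bK^*)$ has a tiling. Apply Lemma \ref{lem.write} to $p$, viewed as separated over $(\emptyset,F)$, with $D=Y=\bK^*$. We obtain an $\cF_e$-free structure $W$ on $F\cup\bK^*$ in which every $v_n$ realizes $p$. Moreover, every tuple of $W$ that contains a vertex of $F$ and two vertices of $\bK^*$ is a $Q$-tuple with first entry in $F$.

We embed $W$ into $\bK$ over $F$, sending each $v_n$ to a red vertex $x_n$. Suppose $x_0,\dots,x_{n-1}$ have been chosen. The type of $v_n$ over $F\cup\{v_0,\dots,v_{n-1}\}$ transfers to a type over $F\cup\{x_0,\dots,x_{n-1}\}$. By the previous paragraph, this is a separated extension of $p$. So it has a red realization, which we take as $x_n$. The vertices $x_n$ form a red copy of $\bK$.

\medskip

\underline{Case 2}. \emph{Every wide type over a finite subset of $\bK$ has a blue separated extension.}

We construct a blue copy. For $k\ge n$, say that $v_k$ is \emph{wide at $n$} if its type over $\{v_0,\dots,v_{n-1}\}$ in $\bK^*$ is wide. A vertex that is wide at $n+1$ is wide at $n$. The plan is to commit each vertex to a blue type just before it stops being wide.

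At the start of stage $n$ we have blue vertices $x_0,\dots,x_{n-1}$, a finite set $F\sse\bK$ containing them, and an $\cF_e$-free structure $W$ on $F\cup\{v_k:k\ge n\}$ that agrees with $\bK$ on $F$. They satisfy the following.
\begin{enumerate}
\item[(a)] The map sending $v_k$ to $x_k$ for $k<n$, and fixing $v_k$ for $k\ge n$, embeds $\bK^*$ into $W$.
\item[(b)] If $k\ge n$ and $v_k$ is wide at $n$, then no tuple of $W$ contains both $v_k$ and a vertex of $F\setminus\{x_0,\dots,x_{n-1}\}$.
\item[(c)] If $k\ge n$ and $v_k$ is not wide at $n$, then the type of $v_k$ over $F$ in $W$ is blue.
\end{enumerate}
We begin with $n=0$, $F=\emptyset$, and $W=\bK^*$.

At stage $n$, consider the vertices $v_k$, $k>n$, that are wide at $n$ but not at $n+1$. Divide them into finitely many classes according to their types over $\{v_0,\dots,v_n\}$ in $\bK^*$. If $v_n$ is wide at $n$, add $\{v_n\}$ as one more class. For each class $Y$, the digraph $\Delta(Y)$ has no crossing. This is trivial for $\{v_n\}$, and follows from $(*)$ for the other classes.

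We treat the classes one at a time, enlarging $F$ and $W$ as we go. We maintain (a) and (c), and we maintain (b) for all vertices outside the classes already treated. Let $Y$ be the next class. By (a) and (b), all its vertices have the same type $p$ over the current $F$. The arcs of $\Gamma(p)$ lie within $\{x_0,\dots,x_{n-1}\}$, so $p$ is wide. Choose a blue separated extension $q$ of $p$, over some set $F\cup G$. Since $\Delta(Y)$ has no crossing, $\Gamma(q\re G)\times\Delta(Y)$ has a tiling by (T1). Apply Lemma \ref{lem.write} with $D=W$ and $Z=\{v_k:k\ge n\}$. Replace $W$ by the resulting structure and $F$ by $F\cup G$.

Now every vertex of $Y$ has the blue type $q$ over $F$. The old structure is an induced substructure of the new one, so (a) and (c) persist, and the vertices of earlier classes still have blue types. No tuple meets both $G$ and $Z\setminus Y$, so (b) persists outside the treated classes.

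When all classes have been treated, the type of $v_n$ over $F$ is blue, either by (c) or because $\{v_n\}$ was a class. Let $x_n$ be a realization of this type in $\bK$. Then $x_n$ is blue. Rename $v_n$ as $x_n$ in $W$ and add it to $F$. Condition (a) holds for $n+1$. A vertex that is wide at $n+1$ belongs to no class, so (b) holds for $n+1$. A vertex $v_k$, $k>n$, that is not wide at $n+1$ either was not wide at $n$ or belongs to a class. In both situations its type is blue, so (c) holds for $n+1$. This completes stage $n$. By (a), the vertices $x_n$ form a blue copy of $\bK$.

\medskip

We finish by checking the complexity. In Case 1, the tiling comes from a certificate for the finite digraph $\Gamma(p)$. So $W$ is computable, and the sequence $(x_n)$ is computable from $\chi$. In Case 2, being blue is a $\Pi^0_1$ property relative to $\chi$, so $\chi'$ can find the extensions $q$ by searching. The classes $Y$ are uniformly computable subsets of $\bK^*$. The certificate for $\Delta(Y)$ in the proof of Lemma \ref{lem.tiles} is defined by reachability, so it is uniformly computable from $0'$. Thus each $W$ is described by finitely much data together with $0'$, and $\chi'$ computes these descriptions and the sequence $(x_n)$.

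The division into cases and conditions (a)--(c) are arithmetical. Hence $\ACA$ proves that the sequence exists, and verifies (a)--(c) by arithmetical induction. \hfill $\square$

\subsection{Undecidability and unprovability}

Theorem \ref{thm.main} is contained in Theorem \ref{thm.general}. Its first consequence is immediate from the undecidability of the halting problem.

\begin{corollary}\label{cor.undec}
Consider finite sets $\cF$ of irreducible structures with at most four vertices, in finite languages of arity at most three. No computable set contains all $\cF$ for which $\bK(\cF)$ is indivisible and omits all $\cF$ for which a vertex has infinite big Ramsey degree. In particular, indivisibility is undecidable, finiteness of the degree of a vertex is undecidable, and this degree is not a computable function of $\cF$.
\end{corollary}

Let $\Ind(\cF)$ be the sentence of second-order arithmetic asserting that for every $2$-coloring of $\bK(\cF)$ there is an embedding of $\bK(\cF)$ into itself with monochromatic range.

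\begin{corollary}\label{cor.unprov}
For every $\Pi^0_1$ sentence $\varphi$ one can compute a set $\cF$ as in Corollary \ref{cor.undec} such that $\ACA$ proves $\varphi\leftrightarrow\Ind(\cF)$. Consequently, if $\mathsf{T}$ is a consistent computably axiomatized extension of $\ACA$ or of $\mathsf{ZFC}$, then there is such an $\cF$ for which $\bK(\cF)$ is indivisible, but $\mathsf{T}$ does not prove $\Ind(\cF)$.
\end{corollary}

\begin{proof}
Let $e$ search for a counterexample to $\varphi$, and let $\cF=\cF_e$. In $\ACA$, the sentence $\varphi$ holds iff $e$ does not halt. By Theorem \ref{thm.general}, with $k=2$ in part (2), this is equivalent to $\Ind(\cF)$. For the second assertion take $\varphi=\Con(\mathsf{T})$. This sentence is true, and by G\"odel's second incompleteness theorem $\mathsf{T}$ does not prove it.
\end{proof}

\section{Remarks and future directions}

The arity in Theorem \ref{thm.main} cannot be lowered. In a binary language, Sauer \cite{Sauer03} determines the degree of a vertex from the inclusion order on the ages of one-point types. Here the \emph{age} of a type is the class of finite structures that embed into its set of realizations. In the binary case each such age is defined by forbidding substructures of members of $\cF$. Each of these exclusions is witnessed by a bounded number of parameters, so the order is finite and can be computed from $\cF$.

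Whether this order is linear is the basic criterion for indivisibility in \cite{ES93,Sauer20}, and in arity three it is itself undecidable. If $e$ does not halt, then Lemmas \ref{lem.read} and \ref{lem.write} show that exactly two ages occur in $\bK(\cF_e)$. A wide type has the whole age of $\bK(\cF_e)$, and the age of any other type consists of the $\cF_e$-free structures $A$ for which $\Delta(A)$ has no crossing. If $e$ halts, then the ages of the types $p_n$, for large $n$, form an infinite antichain.

The unprovability in Corollary \ref{cor.unprov} is of a different nature from the lower bounds in \cite{CDM}, which come from coding jumps into the solutions. When $\bK(\cF_e)$ is indivisible, a single jump suffices to solve every $2$-coloring. What a given theory may fail to prove is that the tiling system admits no rectangle. We do not know whether some finitely constrained structure has a finite big Ramsey degree together with a computable coloring that has no arithmetical solution.

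Our results concern the degree of one given finite structure. They do not settle whether one can decide from $\cF$ that \emph{all} big Ramsey degrees of $\bK(\cF)$ are finite, since we make no claim about larger substructures of $\bK(\cF_e)$ when $e$ does not halt. They also leave a gap in complexity: the set of $\cF$ with $\bK(\cF)$ indivisible is $\Pi^0_1$-hard, while its definition is $\Pi^1_2$. Finally, the language of $\cF_e$ grows with $e$, and Lemma \ref{lem.write} depends on having different symbols for tiles and for arcs. It would be interesting to know whether indivisibility is already undecidable for $3$-uniform hypergraphs with finitely many forbidden irreducible induced subhypergraphs.

\end{document}
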